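\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\a{\mathfrak a}
\def\Core{\mathcal C}
\def\Dom{\mathcal D}
\def\Ha{\mathscr H}
\def\Lin{\mathscr L}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\trb{\mathscr T}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{First order elliptic boundary value problems on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
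Let $A$ be a first order elliptic iterated wedge operator on a compact stratified space of arbitrary depth. We construct trace bundles along all strata, each depending on the conditions imposed along the less singular ones, and formulate a Lopatinskii condition for local, dilation invariant boundary conditions. This condition is equivalent to the elliptic estimates for the problem and its adjoint. When it holds, the realization of $A$ is Fredholm, its adjoint is given by the annihilating conditions, and it depends smoothly on parameters. The indicial roots may vary, branch, and cross the critical lines.
\end{abstract}

\maketitle

\section{Introduction}

A boundary condition for an elliptic operator on a singular space restricts the leading terms of solutions at the singular set. If this set is finite, the leading terms form a finite-dimensional space and the theory is well developed (Cheeger \cite{Ch}, Br\"uning and Seeley \cite{BS}, Lesch \cite{Le}). If it is a closed manifold, they are sections of the trace bundle of Krainer and Mendoza \cite{KM13}. Boundary value problems in that case were treated by Mazzeo and Vertman \cite{MV}, building on \cite{Ma}, when the indicial roots are constant, and in \cite{KM16} for first order operators whose roots vary but avoid two critical lines. The construction in \cite{KM13} was made abstract with the stated aim of iterating it when the singular set is itself stratified. We carry out that iteration here, in any depth, for operators of first order.

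To see what is involved, begin with a regular elliptic system $\partial_r+\sum c_j\partial_{y_j}$ in a half-space $r>0$. A local boundary condition requires $u|_{r=0}$ to be a section of a subbundle $W$. It is elliptic if the ordinary differential operator $\partial_r+\im c\cdot\xi$, with the condition $u(0)\in W_y$, is invertible in $L^2(\R_+)$ for $\xi\ne0$. Near an edge the operator is instead
\begin{equation*}
A=\partial_r+\sum_j c_j\partial_{y_j}+\frac1r S(y,r),
\end{equation*}
where $S(y,r)$ acts on the link $\Z$. The role of $u|_{r=0}$ is taken by the terms $r^{-S(y,0)}w$, with $w$ in the sum of the generalized eigenspaces of $S(y,0)$ for eigenvalues in the strip $|\Re\mu|<1/2$.

If $\Z$ is singular, then $S(y,r)$ has no spectrum until boundary conditions have been chosen on $\Z$. Its domain then contains singular functions whose exponents depend on $(y,r)$. So $S(y,r)$ is not a family on a fixed domain, as \cite{KM13} requires, and $A$ is not a relatively bounded perturbation of the operator with frozen coefficients. Moreover, the eigenvalues of $S(y,0)$ depend on all the earlier choices, and there is little reason for them to avoid the lines $\Re\mu=\pm1/2$.

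Earlier work in higher depth concerns special operators or special domains. Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP12,ALMP18} treat the de Rham operator of a suitably scaled metric. The idea of imposing conditions one stratum at a time is taken from them and from Cheeger. Dirac operators with invertible link operators, or with a larger spectral gap, are treated by Albin and Gell-Redman \cite{AG} and by Hartmann, Lesch and Vertman \cite{HLV}. The calculi of Schulze \cite{Sch} and of Nazaikinskii, Savin and Sternin \cite{NSS} admit general operators, but act in weighted spaces whose weight lines are free of indicial roots.

Our main result, Theorem~\ref{Main}, holds for every first order elliptic operator and requires no such line. It has two limitations. Operators of higher order are not covered. Also, the boundary conditions are local and dilation invariant, so the pseudodifferential conditions allowed in depth one in \cite{KM16} are not included. As on a manifold with boundary, a given operator need not admit any local elliptic condition.

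\medskip
We now describe the contents. Section~\ref{sec-SetUp} introduces the spaces and operators. It also isolates the one property that is carried through the induction: the \emph{inverse} of a family with a large parameter is a smooth symbol with values in the bounded operators on $L^2$. Differentiating the resolvent in place of the operator is a device of Kato and Tanabe \cite{KT}. It spares us from ever identifying two domains.

In Section~\ref{sec-Conditions} we define the trace bundles and the boundary conditions and state the theorems. As in \cite{KM16}, traces are defined through Green's pairing. Section~\ref{sec-Variable} deals with differential operators whose coefficients have variable domain. Section~\ref{sec-Cone}, the central one, shows that the property just mentioned passes from a link to the cone over it. The induction is completed in Section~\ref{sec-Induction}. In the last two sections we verify the Lopatinskii condition for a class of boundary conditions for Dirac operators, and give an example on a manifold with corners.

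\section{Set up}\label{sec-SetUp}

Stratified spaces and their isomorphisms are defined by induction. A space of depth $0$ is a smooth manifold without boundary. A space of depth at most $k$ is a locally compact, second countable Hausdorff space $\X$ with a closed subset $\Y$ such that $\X\setminus\Y$ is a space of depth at most $k-1$ and $\Y$ is covered by open sets, called charts,
\begin{equation*}
U\times C(\Z),\qquad C(\Z)=\big([0,r_0)\times\Z\big)/\big(\{0\}\times\Z\big).
\end{equation*}
Here $U\subset\R^b$ is a ball and the link $\Z$ is compact of depth at most $k-1$. The set $\Y$ is given by $r=0$, and $U\times(0,r_0)\times\Z$ is mapped isomorphically into $\X\setminus\Y$. Near $\Y$, changes of chart are required to have the form
\begin{equation}\label{Transition}
(y,r,z)\mapsto(\varphi(y),r,g_y(z)),
\end{equation}
where $\varphi$ is a diffeomorphism and $(y,z)\mapsto(y,g_y(z))$ is an isomorphism. Isomorphisms in depth $k$ are those homeomorphisms which have this form near $\Y$ and are isomorphisms off $\Y$. See \cite[Section 2]{ALMP12} for the relation with Thom--Mather spaces. A link may be a point, so manifolds with boundary are included.

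The strata of $\X$ are $\Y$ and the strata of $\X\setminus\Y$. Their points are the singular points, and the other points are regular. Replacing $C(\Z)$ by $[0,r_0)\times\Z$ at every step produces a manifold with corners $\M$. A cut-off is a compactly supported smooth function on $\M$ which near each singular point depends only on $y$. There are partitions of unity consisting of cut-offs.

We fix Hermitian bundles $E,F\to\M$ and a smooth positive density on $\M$. In a chart we identify $E$ and $F$ with bundles pulled back from the link, in such a way that $L^2(\X;E)$ becomes $L^2(U\times(0,r_0);L^2(\Z;E))$.

A \emph{wedge operator} is a differential operator of order at most one from $E$ to $F$ on the regular part of $\X$ which in each chart has the form
\begin{equation}\label{Wedge}
A=c_0\partial_r+\sum_{j=1}^b c_j\partial_{y_j}+\frac1rB(y,r).
\end{equation}
The $c_j$ are bundle maps, smooth on $\M$, and $B(y,r)$ is a wedge operator on $\Z$ whose coefficients are smooth in $(y,r)$ up to $r=0$. This class contains the smooth bundle maps. It is preserved by composition with them, by taking the formal adjoint $A^\star$, and by conjugation with powers of boundary defining functions of $\M$. By the last property, our choice of density also covers weighted spaces and the volume forms of wedge metrics.

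The induction requires parameters. A \emph{wedge family} is
\begin{equation*}
a(p,\eta)=A(p)+i c'(p)\cdot\eta,\qquad p\in P,\ \eta\in\R^q,
\end{equation*}
where $P$ is a manifold with corners, $A(p)$ is a smooth family of wedge operators, and $c'_1,\dots,c'_q$ are smooth families of bundle maps. We allow $q=0$. In a chart, the \emph{link family} of $a$ is the wedge family
\begin{equation}\label{LinkFamily}
B(p,y,r)+i c_0\tau+i c\cdot\xi+i c'\cdot\eta
\end{equation}
on $\Z$, with parameters $(p,y,r)$ and covariables $(\tau,\xi,\eta)$. We call $a$ \emph{elliptic} if it is elliptic with parameter $\eta$ on the regular part and all its link families are elliptic.

If $a$ is elliptic then $c_0$ is invertible. Multiplying by $c_0^{-1}$, we may assume in a given chart that $E=F$ and $c_0=1$. We then write $S$ for $B$ and $H$ for $L^2(\Z;E)$.

\begin{definition}\label{Regular}
Let $S(p)$, $p\in P$, be closed, densely defined operators between two fixed Hilbert spaces. Let $c_1(p),\dots,c_q(p)$, $q\geq1$, be bounded and smooth in the operator norm. The family $S(p)+i c(p)\cdot\eta$ is \emph{regular} if, locally uniformly in $p$, it is invertible for large $|\eta|$ and its inverse $G(p,\eta)$ is smooth in the operator norm with
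\begin{equation*}
\|\partial_p^\alpha G(p,\eta)\|\leq C_\alpha|\eta|^{-1}\quad\text{for all }\alpha.
\end{equation*}
\end{definition}

Since $\partial_{\eta_j}G=-i Gc_jG$, the inverse is a symbol of order $-1$ and type $(1,0)$. Regularity is preserved by taking adjoints and by adding a smooth bounded family. The domain of $S(p)$ may depend on $p$.

\section{Boundary conditions}\label{sec-Conditions}

Let $S(p)+i\tau$ be a regular family on a Hilbert space $H$, with compact inverses. By a Neumann series, $(z+S(p))^{-1}=O(|z|^{-1})$ as $z\to\infty$ in any vertical strip, locally uniformly in $p$. So such a strip contains finitely many eigenvalues of $S(p)$. We call the eigenvalues \emph{indicial roots}. Let $\trb_p$ be the sum of the generalized eigenspaces with $|\Re\mu|<1/2$, and let $\trb^\star_p$ be the corresponding space for $S(p)^*$. The inner product of $H$ pairs these two spaces nondegenerately.

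A number $\theta\in(0,1/2]$ is \emph{adapted} to $p_0$ if no root of $S(p_0)$ satisfies $|\Re\mu|=\theta$ or $\theta<|\Re\mu|<1/2$. All $\theta<1/2$ close to $1/2$ are adapted. For $p$ near $p_0$ the Riesz projection for the strip $|\Re\mu|<\theta$ is smooth. Its range is a smooth vector bundle $\trb^\theta$, the \emph{trace bundle} at $p_0$, whose germ does not depend on $\theta$. It is isomorphic to the kernel bundle of \cite{KM13} for the bounded holomorphic family $(z+S(p))(\lambda+S(p))^{-1}$, with $\lambda$ fixed. We have $\trb^\theta_{p_0}=\trb_{p_0}$, but at nearby points $\trb_p$ may be larger.

\begin{definition}
A field of $S(p)$-invariant subspaces $W_p\subset\trb_p$ is \emph{admissible} if, near each $p_0$ and with $\theta$ adapted to $p_0$,
\begin{enumerate}[(i)]
\item $W^\theta=W\cap\trb^\theta$ is a smooth subbundle of $\trb^\theta$;
\item $W_p$ is the sum of $W^\theta_p$ and the generalized eigenspaces with $-1/2<\Re\mu<-\theta$.
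\end{enumerate}
\end{definition}

If there are no roots on the lines $\Re\mu=\pm1/2$, then $\trb$ is a vector bundle and an admissible field is just an invariant smooth subbundle. In general, the annihilator $W^\perp\subset\trb^\star$ of an admissible field is admissible for $-S^*$.

The next definition is made by induction on the depth, together with that of the domains $\Dom_W$ and with Theorem~\ref{Parameter}.

\begin{definition}\label{Condition}
Let $a$ be an elliptic wedge family on $\X$. A \emph{boundary condition} $W$ assigns to each $p$ and each singular point a finite-dimensional space of $L^2$ sections on the link at that point. Locally in $p$, each singular point must have a chart with the following properties.
\begin{enumerate}[(1)]
\item The spaces assigned to the singular points in $r>0$ are the restriction to $r>0$ of an elliptic boundary condition for the link family \eqref{LinkFamily}. We give $S(p,y,r)$ the corresponding domain, so that Theorem~\ref{Parameter} applies to it.
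\item The spaces $W_{p,y}$ assigned to the points of $r=0$ form an admissible field for $S_0=S(p,y,0)$.
\end{enumerate}
The boundary condition is \emph{elliptic} if in addition
\begin{enumerate}[(1)]
\item[(3)] for $(\xi,\eta)\neq0$ the normal operator
\begin{equation*}
N=\partial_r+r^{-1}S_0+i(c\cdot\xi+c'\cdot\eta)\big|_{r=0}
\end{equation*}
is invertible in $L^2(\R_+;H)$.
\end{enumerate}
The domain of $N$ consists of the $u\in L^2\cap H^1_\loc(\R_+;H)$ such that $u(r)\in\dom S_0$ almost everywhere, $Nu\in L^2$, and $(u(r),r^{S_0^*}\psi)_H\to0$ as $r\to0$ for all $\psi\in W_{p,y}^\perp$.
\end{definition}

Condition (3) is the Lopatinskii condition. At a singular point in $r>0$, the family $a$ and its link family have the same trace spaces, and the same normal operators up to a scaling of the covariables by $r$. So (1) says that the conditions on the less singular strata are smooth and elliptic up to the boundary of those strata.

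For sections $u,v$ in a chart, one of them compactly supported in $y$, put
\begin{equation*}
[u,v]=\lim_{\eps\to0}\frac1\eps\int_0^\eps\!\!\int_U(u,v)_H\,dy\,dr
\end{equation*}
when the limit exists. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Vanishing}
[u,v]=0\quad\text{if }u\in r^\alpha L^2\text{ and }v\in r^{1-\alpha}L^2\text{ near }r=0.
\end{equation}

\begin{definition}
The domain $\Dom_W$ consists of the sections $u$ such that $u$ and $Au$ are locally square integrable on $\X$ and, near each singular point and for some $\theta$ adapted to it,
\begin{equation}\label{BC}
u\in r^{1/2-\theta}L^2,\qquad [u,r^{S_0^*}\psi]=0\quad\text{for all }\psi\in C_c^\infty\big((W^\perp)^\theta\big).
\end{equation}
We write $A_W$ and $a_W$ for the operators with this domain.
\end{definition}

We will see in \eqref{GreenEdge} that the limit in \eqref{BC} exists as soon as $u$ satisfies the conditions on the less singular strata. It defines a distributional section $\gamma u$ of $\trb^\theta$, the trace of $u$. The second condition in \eqref{BC} says that $\gamma u$ is a section of $W^\theta$. The first matters only where a root lies on a critical line, since elsewhere we may take $\theta=1/2$. No regularity along the strata is assumed.

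The domain does not depend on the charts. Indeed, \eqref{Transition} and a change of trivialization transform the differential operator $S_0$ by conjugation. The same holds for its boundary condition, which is determined by continuity from $r>0$. A section of a trace bundle is smooth exactly when it is jointly smooth on the regular part of $U\times\Z$: one direction is interior elliptic regularity, and the other follows by pairing with finitely many test sections. Finally, factors $1+O(r)$ do not affect \eqref{BC}, by \eqref{Vanishing}.

For the same reasons all these notions are covariant under composition with smooth bundle isomorphisms. They are unchanged when a smooth bundle map is added to $A$, and $\Dom_W$ is preserved by cut-offs. The \emph{adjoint condition} is $W^\star=W^\perp$ when $c_0=1$, and $W^\star=(c_0^*)^{-1}W^\perp$ in general.

\begin{theorem}\label{Parameter}
Let $\X$ be compact, and let $a$ be an elliptic wedge family with $q\geq1$ and with an elliptic boundary condition $W$. Then $a_W$ is a regular family with compact inverses, $W^\star$ is an elliptic boundary condition for $a^\star$, and $(a_W)^*=a^\star_{W^\star}$.
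\end{theorem}

\begin{theorem}\label{Main}
Let $A$ be an elliptic wedge operator on a compact stratified space, and let $W$ be a boundary condition. Then $W$ is elliptic if and only if every singular point has a neighborhood such that
\begin{equation}\label{Estimate}
\|\partial_yu\|\leq C(\|Au\|+\|u\|),\qquad \|\partial_yv\|\leq C(\|A^\star v\|+\|v\|)
\end{equation}
for all $u\in\Dom_W$ and $v\in\Dom_{W^\star}$ supported in it. In that case:
\begin{enumerate}[\rm(a)]
\item $A_W$ is closed and Fredholm, and $\Dom_W$ is compactly embedded in $L^2$.
\item $(A_W)^*=A^\star_{W^\star}$. In particular, if $A=A^\star$ and $W=W^\star$, then $A_W$ is self-adjoint with discrete spectrum.
\item If $u\in\Dom_W$ and $\partial_y^\alpha Au\in L^2$ near a singular point for $|\alpha|\leq s$, then $\partial_y^\alpha u\in L^2$ there for $|\alpha|\leq s+1$. If this holds for all $s$ in a fixed neighborhood, then $\gamma u$ is smooth and $u-r^{-S_0}\gamma u\in r^{1/2+\theta}L^2$ near the point.
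\item If the elliptic problem depends on $p\in P$ as in Definition~\ref{Condition}, then the orthogonal projection onto the graph of $A_W$ is smooth in $p$ in the operator norm, and the index is locally constant.
\end{enumerate}
\end{theorem}

As a special case, suppose that no root lies in the closed strip $|\Re\mu|\leq1/2$ at any stage and that $W=0$ is elliptic. Then \eqref{BC} is void with $\theta=1/2$, so by (b) the minimal and maximal extensions of $A$ coincide.

The proofs take up the next three sections.

\section{Variable domains}\label{sec-Variable}

Let $a=S(p,y)+i c\cdot\xi+i c'\cdot\eta$ be a regular family on a Hilbert space $H$, with $y$ in an open set $U\subset\R^b$ and $\xi\in\R^b$. Put
\begin{equation*}
a(D_y)u=Su+\sum c_j\partial_{y_j}u+i c'\cdot\eta\,u,\qquad a(D_y)^\star v=S^*v-\sum\partial_{y_j}(c_j^*v)-i c'^*\cdot\eta\,v.
\end{equation*}
A \emph{smooth section of} $\dom S$ is a function with $v(y)\in\dom S(y)$ such that $v$ and $Sv$ are smooth. Locally these are the functions $R\phi$ with $\phi$ smooth, where $R$ is the inverse of $a$ at a fixed large value of the covariables.

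We write $\op$ for left quantization. Symbols of type $(1,0)$ with values in $\Lin(H)$ have the usual continuity properties on $H$-valued Sobolev spaces. A symbol of negative order with compact values and compact support in $y$ gives a compact operator on $L^2$.

\begin{lemma}\label{WeakStrong}
For $u,f\in L^2_\loc(U;H)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $(f,v)=(u,a(D_y)^\star v)$ for all compactly supported smooth sections $v$ of $\dom S^*$.
\item $u\in H^1_\loc(U;H)$, and almost everywhere $u(y)\in\dom S(y)$ and $a(D_y)u=f$.
\end{enumerate}
In that case, if $\chi,\tilde\chi\in C_c^\infty(U)$, $\tilde\chi=1$ near $\supp\chi$, and $s\in\R$, then
\begin{equation}\label{Interior}
\|\chi u\|_{H^{s+1}}\leq C(\|\tilde\chi f\|_{H^s}+\|\tilde\chi u\|_{H^s}),
\end{equation}
locally uniformly in $p$.
\end{lemma}

We then say that $u$ \emph{solves} $a(D_y)u=f$.

\begin{proof}
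Integration by parts shows that (ii) implies (i). Assume (i). Let $\zeta(\xi)$ be smooth, zero on a large ball and one near infinity, and let $Q=\op(\chi\zeta G^*)$. Both $\chi\zeta G^*$ and
\begin{equation*}
S^*\chi\zeta G^*=\chi\zeta\big(1+i(c^*\cdot\xi+c'^*\cdot\eta)G^*\big)
\end{equation*}
are symbols with bounded values, and $S^*$ is closed. So $Q\phi$ is a smooth section of $\dom S^*$ for every Schwartz function $\phi$, and
\begin{equation*}
a(D_y)^\star Q\phi=\chi\phi+K\phi,\qquad K=\op\Big(\chi(\zeta-1)-\sum\partial_{y_j}(c_j^*\chi\zeta G^*)\Big).
\end{equation*}
Both $Q$ and $K$ have order $-1$. By (i), $\chi u=Q^*\tilde\chi f-K^*\tilde\chi u$. This gives \eqref{Interior} and $u\in H^1_\loc$.

Now $g=f-c\cdot\partial_yu-i c'\cdot\eta\,u$ is in $L^2_\loc$, and $(g,v)=(u,S^*v)$ for the test sections $v$. Write $R=(S+L)^{-1}$ with $L$ bounded, and take $v=R^*\phi$. We obtain $u=R(g+Lu)$ almost everywhere, which is (ii).
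\end{proof}

\begin{lemma}\label{LocalParametrix}
Suppose $q\geq1$, and let $\chi,\tilde\chi$ be as above. For large $|\eta|$ put
\begin{equation*}
Q=\op(\chi G)\tilde\chi,\qquad K=\op\Big(\sum c_j\partial_{y_j}(\chi G)\Big)\tilde\chi.
\end{equation*}
Then $Qf$ solves $a(D_y)Qf=\chi f+Kf$ for every $f\in L^2(U;H)$. The operators $Q$, $K$ and all their derivatives in $p$ have norm $O(|\eta|^{-1})$. If $G$ has compact values, then $Q$ and $K$ are compact.
\end{lemma}

\begin{proof}
For smooth $f$ the equation follows as in the previous proof, and (i) passes to limits in $L^2$. The seminorms of order $0$ of the two symbols and of their $p$-derivatives are $O(|\eta|^{-1})$.
\end{proof}

\section{The cone operator}\label{sec-Cone}

In this section $S(p,r)+i\tau+i c(p,r)\cdot\eta$ is a regular family on $H$ with compact inverses. The parameter $r$ ranges over $[0,\infty)$, and the family is independent of $r$ for $r\geq1$. Let $W$ be an admissible field for $S_0=S(p,0)$. We study
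\begin{equation*}
\a(p,\eta)=\partial_r+r^{-1}S(p,r)+i c(p,r)\cdot\eta\quad\text{in }\Ha=L^2(\R_+;H).
\end{equation*}
Let $\Dom_{\max}$ be the space of $u\in\Ha$ that solve $\a u=f$ on $r>0$ for some $f\in\Ha$. It does not depend on $\eta$. The operator $-\a^\star$ has the same form, with $-S^*$ in place of $S$, and we mark the objects attached to it with a star.

Fix $\omega\in C_c^\infty([0,\infty))$ equal to $1$ near $0$, and let $R(r)=(\lambda+S(r))^{-1}$ with $\lambda$ large and imaginary. For $w\in\trb_p$, the function $r^{-S_0}w$ need not take values in $\dom S(r)$. We replace it by
\begin{equation*}
\Lambda w=\omega R(r)(\lambda+S_0)r^{-S_0}w.
\end{equation*}
Since $R(r)$ is smooth, the difference $e=\Lambda w-\omega r^{-S_0}w$ lies in $r\Ha$, and so does $r\partial_re$. Where $\omega=1$ we have
\begin{equation*}
(r\partial_r+S(r))\Lambda w=(r\partial_r-\lambda)e.
\end{equation*}
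Hence $\Lambda w\in\Dom_{\max}$. If $w$ is a smooth section of $\trb^\theta$, then $\Lambda w$, $\a\Lambda w$ and $r^{-1}e$ are smooth functions of $p$ with values in $\Ha$.

\begin{lemma}\label{Trace}
Fix $p$ and an adapted $\theta<1/2$. For each $u\in\Dom_{\max}$ there is a unique $\gamma u\in\trb_p$ with $\omega(u-r^{-S_0}\gamma u)\in r^{1/2+\theta}\Ha$. Moreover
\begin{equation}\label{GreenCone}
(u,\a^\star v)-(\a u,v)=\lim_{r\to0}(u(r),v(r))_H=(\gamma u,\gamma^\star v)_H,\qquad v\in\Dom^\star_{\max}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ has bounded support. Let $t=\log r$, so that $r^\alpha\Ha=e^{(\alpha-1/2)t}L^2(\R;H)$. Then $g=(\partial_t+S(r))u$ belongs to $e^{t/2}L^2$. Applying $R(r)$ we get an equation with bounded coefficients,
\begin{equation*}
u-R(0)(\lambda-\partial_t)u=g_1,\qquad g_1=R(r)g+(R(r)-R(0))(\lambda-\partial_t)u\in e^{t/2}H^{-1}.
\end{equation*}
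The Laplace transform $\hat u(z)=\int e^{-zt}u\,dt$ is holomorphic in $\Re z<-1/2$, and $\hat g_1$ is holomorphic in $\Re z<1/2$. The equation gives
\begin{equation*}
\hat u(z)=\big(1+(\lambda-z)(z+S_0)^{-1}\big)\hat g_1(z).
\end{equation*}
The factor on the right is bounded at infinity in vertical strips.

Choose $\theta_1>1/2$ with no root on $\Re\mu=\theta_1$, and move the line of integration in the inversion formula from $\Re z=-\theta_1$ to $\Re z=\theta$. We find $u=r^{-S_0}w+u_1$, where $u_1\in e^{\theta t}H^{-1}$ and $w$ is a sum of generalized eigenvectors with $-\theta<\Re\mu<\theta_1$. As $u\in e^{-t/2}L^2$, the components with $\Re\mu\geq1/2$ vanish. So $w\in\trb_p$.

Now $u_0=u-\Lambda w$ belongs to $\Dom_{\max}\cap e^{\theta t}H^{-1}$. The translates of $\partial_t+S(e^t)$ towards $t=-\infty$ are the operators $\partial_t+S(\varsigma e^t)$ with $\varsigma$ in the compact set $[0,1]$. So \eqref{Interior} with $s=-1$ holds uniformly on unit intervals. Summing with the weight $e^{-2\theta t}$ gives $u_0\in e^{\theta t}L^2$. Thus $\gamma u=w$ has the stated property. It is unique because $\omega r^{-S_0}w\notin r^{1/2+\theta}\Ha$ for $0\neq w\in\trb_p$.

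By Lemma~\ref{WeakStrong}(ii), the integrable function $(u(r),v(r))_H$ has the integrable derivative $(\a u,v)_H-(u,\a^\star v)_H$. This gives the first equality in \eqref{GreenCone}. For the second, compute the limit as a mean. Both $u$ and $v$ lie in $r^{1/2-\theta}\Ha$ near $0$, so by \eqref{Vanishing} only the term $(r^{-S_0}\gamma u,r^{S_0^*}\gamma^\star v)_H=(\gamma u,\gamma^\star v)_H$ contributes.
\end{proof}

Let $\a_W$ be $\a$ with domain $\{u\in\Dom_{\max}:\gamma u\in W_p\}$, and let
\begin{equation*}
\Core=\{R\phi+\Lambda w:\phi\in C_c^\infty(\R_+;H),\ w\in W_p\}.
\end{equation*}
Testing against the $R\phi$ shows that the domain of the adjoint of $\a|_\Core$ lies in $\Dom^\star_{\max}$. Since $\gamma\Lambda w=w$, \eqref{GreenCone} and its counterpart for $\a^\star$ show that $\a_W$ is closed and
\begin{equation}\label{ConeAdjoint}
(\a|_\Core)^*=(\a_W)^*=\a^\star_{W^\perp}.
\end{equation}
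In particular $\Core$ is a core for $\a_W$.

All this applies also to the operator $N(p,\eta)$ obtained by freezing $S$ and $c$ at $r=0$. By \eqref{GreenCone}, the domain of $N_W$ is the one used in Definition~\ref{Condition}.

\begin{proposition}\label{Cone}
Suppose $q\geq1$ and that $N_W(p,\eta)$ is invertible for all $p$ and all $\eta\neq0$. Then $\a_W$ is a regular family on $\Ha$, and $\omega\a_W^{-1}$ is compact. If $\theta$ is adapted to $p_0$ and $\eta$ is large, then for $p$ near $p_0$
\begin{equation}\label{Splitting}
\omega\,\a_W(p,\eta)^{-1}=r^{1/2+\theta}G_0(p)+\omega r^{-S_0}G_1(p),
\end{equation}
where $G_0\in\Lin(\Ha)$ and $G_1\in\Lin(\Ha,H)$ are smooth in $p$ and $G_1(p)$ has range in $W_p^\theta$.
\end{proposition}

\begin{proof}
Write $\eta=\hat\eta/h$ with $|\hat\eta|=1$. The map $(\kappa_hu)(r)=h^{1/2}u(hr)$ is unitary and independent of $p$. It preserves the condition $\gamma u\in W$ because $W$ is invariant, and
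\begin{equation*}
h\,\kappa_h\a\kappa_h^{-1}=\a_h:=\partial_r+r^{-1}S(p,hr)+i c(p,hr)\cdot\hat\eta.
\end{equation*}
Thus $\a_0=N$. We work with $(p,\hat\eta,h)$ near a point $(p_0,\hat\eta_0,0)$. Call a family of bounded operators \emph{uniform} if it is smooth in $p$ and each $p$-derivative is bounded in such a neighborhood. To prove regularity it suffices to show that $\a_h$ has a uniform inverse.

\smallskip
\emph{The region of large $r$.} Choose $\chi\in C_c^\infty(1/2,2)$ such that the functions $\chi_j(r)=\chi(2^{-j}r)$ sum to $1$. In the variable $s=2^{-j}r\in(1/4,4)$,
\begin{equation*}
2^j\a_h=\partial_s+s^{-1}S(p,\varsigma s)+i c(p,\varsigma s)\cdot2^j\hat\eta,\qquad\varsigma=\min(2^jh,4).
\end{equation*}
This comes from a regular family with parameters $(p,\varsigma,s)$, in which $\varsigma$ stays in the compact set $[0,4]$ and the covariable $2^j\hat\eta$ is large. So there is $J$ such that for $j\geq J$ Lemma~\ref{LocalParametrix} gives compact operators $Q_j$ and $K_j$ with
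\begin{equation*}
\a_hQ_j=\chi_j+K_j,\qquad\|\partial_p^\alpha Q_j\|\leq C_\alpha,\qquad\|\partial_p^\alpha K_j\|\leq C_\alpha2^{-j}.
\end{equation*}
They are continuous in $(p,\hat\eta,h)$, and their kernels are supported where both variables lie in $[2^{j-2},2^{j+2}]$. These intervals have bounded overlap, so $\sum Q_j$ converges strongly to a uniform family. The sum $\sum K_j$ converges in norm, so it is uniform, compact and norm continuous.

\smallskip
\emph{The region of bounded $r$.} Let $\omega_0=1-\sum_{j\geq J}\chi_j$, and let $\tilde\omega_0\in C_c^\infty([0,\infty))$ equal $1$ on $\supp\omega_0$. The operator $S(p_0,0)$ has no root on $\Re\mu=-\theta$. So for $h$ small and $p$ near $p_0$,
\begin{equation*}
m(t,\tau)=\omega_0(e^t)\big(\theta+i\tau+S(p,he^t)\big)^{-1}
\end{equation*}
is a symbol of order $-1$ on $\R_t\times\R_\tau$, uniformly in $t$. It has compact values and is smooth in $(p,h)$. The same is true of $e^{-t}\partial_tm$. Put
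\begin{equation*}
Q_0=r^\theta\op(m)\,r^{1-\theta}\tilde\omega_0,
\end{equation*}
with quantization in $t=\log r$. Since $\theta\leq1/2$, the last factor maps $\Ha$ into $L^2(dt)$. So $r^{-1/2-\theta}Q_0$ is a smooth family in $\Lin(\Ha)$. As in Section~\ref{sec-Variable},
\begin{equation*}
\a_hQ_0=\omega_0+K_0,\qquad K_0=r^\theta\op\big(e^{-t}\partial_tm+i c\cdot\hat\eta\,m\big)\,r^{1-\theta}\tilde\omega_0.
\end{equation*}
The family $K_0$ is smooth in $\Lin(\Ha)$. It is compact, because its part in $r<\eps$ has norm $O(\eps^{1/2+\theta})$. The trace of $Q_0f$ involves only roots with $\Re\mu<-\theta$, so it lies in $W_p$ by admissibility.

Altogether, $Q=Q_0+\sum_{j\geq J}Q_j$ is uniform, maps into the domain of $\a_h$, and satisfies $\a_hQ=1+K$. Here $K$ is uniform, compact, and norm continuous up to $h=0$.

\smallskip
\emph{The correction of finite rank.} At the base point $N\Core$ is dense in $\Ha$, because $N_W$ is invertible and $\Core$ is a core. Let $e_1,\dots,e_n$ be a basis of $\ker(1+K)$ at that point. Choose $u_1,\dots,u_n\in\Core$ such that the $Nu_\ell$ span a complement of the range of $1+K$. Since $W_{p_0}=W^\theta_{p_0}$, each $u_\ell$ extends to a family
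\begin{equation}\label{Extension}
u_\ell(p,h)=R(p,hr)\phi_\ell+\Lambda_hw_\ell(p),
\end{equation}
where $w_\ell$ is a smooth section of $W^\theta$ and $\Lambda_h$ is the map $\Lambda$ for $\a_h$. These lie in the domain of $\a_h$, and $u_\ell$ and $\a_hu_\ell$ are smooth in all parameters.

Let $Q'=\sum(\,\cdot\,,e_\ell)u_\ell$. Then $1+K+\a_hQ'$ is invertible at the base point, hence nearby, and
\begin{equation}\label{Inverse}
(Q+Q')(1+K+\a_hQ')^{-1}
\end{equation}
is a uniform right inverse of $\a_h$. By \eqref{ConeAdjoint} the same argument applies to the adjoint of $\a_h$, which is therefore surjective. So \eqref{Inverse} is the inverse.

Finally, $Q_0$ is compact for the same reason as $K_0$, and only finitely many $Q_j$ contribute on a bounded interval. This gives the compactness of $\omega\a_W^{-1}$. The splitting \eqref{Splitting} is read off from \eqref{Inverse}, the mapping property of $Q_0$, and the form of $\Lambda$.
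\end{proof}

\begin{remark}\label{Open}
The identity $NQ=1+K$ did not use invertibility. With its adjoint version it shows that $N_W(p,\eta)$ is always Fredholm for $\eta\neq0$. The last step shows that the set of $(p,\eta)$, $\eta\neq0$, where $N_W$ is invertible is open.
\end{remark}

\section{The induction}\label{sec-Induction}

We prove Theorem~\ref{Parameter} together with the following lemma, which allows us to pass between the scalar and the operator-valued points of view.

\begin{lemma}\label{Product}
Let $a(p,y;\xi,\eta)$, with $y\in U\subset\R^b$, $\xi\in\R^b$ and $q\geq1$, be an elliptic wedge family on a compact space $\X$, with an elliptic boundary condition $W$. Regard $W$ also as an elliptic boundary condition for the wedge family $a(D_y)$ on $U\times\X$. Then $u\in\Dom_W$ on $U\times\X$, with $a(D_y)u=f$, if and only if $u$ solves $a_W(D_y)u=f$ in the sense of Lemma~\ref{WeakStrong}.
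\end{lemma}

Assume that both statements hold in depth less than $k$; for $k=0$ nothing is assumed. Let $W$ be an elliptic boundary condition for $a$, with $q\geq1$, on a space $\X$ of depth at most $k$, not necessarily compact.

First, $W^\star$ is an elliptic boundary condition for $a^\star$. Indeed, the link family of $a^\star$ differs from the adjoint of the link family of $a$ by a smooth bundle map. So (1) in Definition~\ref{Condition} holds by the inductive hypothesis. Next, (2) holds because $W^\perp$ is admissible, and (3) holds by \eqref{ConeAdjoint}.

Take a chart as in Definition~\ref{Condition}, with $c_0=1$. Its link family is regular with compact inverses. After shrinking $r_0$ we extend that family to all $r\geq0$ by substituting for $r$ a smooth function which equals $r$ on the smaller chart and is constant for $r\geq1$. Proposition~\ref{Cone}, with parameters $(p,y)$ and covariables $(\xi,\eta)$, gives a regular family $\a_W$ on $\Ha$.

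\begin{lemma}\label{Local}
Let $u\in L^2$ have compact support in the chart. Then $u\in\Dom_W$ and $au=f$ if and only if $u$ solves $\a_W(D_y)u=f$. In that case \eqref{BC} holds for every adapted $\theta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Product} to the link, with base variables $(y,r)$. It shows that $u$ satisfies the boundary conditions and $au=f$ in $r>0$ if and only if it solves
\begin{equation}\label{TwoVariables}
(\partial_r+c\cdot\partial_y+r^{-1}S+i c'\cdot\eta)u=f\quad\text{in }U\times\R_+
\end{equation}
as an $H$-valued function. Solutions of $\a_W(D_y)u=f$ also solve \eqref{TwoVariables}, because the test sections for \eqref{TwoVariables} are smooth sections of $\dom\a_W^*$. So in both directions we may assume \eqref{TwoVariables}.

Let $v$ be a smooth section of $\dom\a_W^*$ with compact support in $U$, or let $v=\Lambda^\star\psi$ with $\psi\in C_c^\infty((\trb^\star)^\theta)$. Then $v$ solves the adjoint of \eqref{TwoVariables}. By Lemma~\ref{WeakStrong}(ii), the derivative of $\int(u,v)_H\,dy$ with respect to $r$ is $\int\big((f,v)_H-(u,a^\star v)_H\big)\,dy$. Therefore
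\begin{equation}\label{GreenEdge}
[u,v]=(u,a^\star v)-(f,v).
\end{equation}
For $v=\Lambda^\star\psi$ the left side equals $[u,r^{S_0^*}\psi]$ by \eqref{Vanishing}. This shows that the trace $\gamma u$ exists as a distribution.

Suppose that \eqref{BC} holds near $y_0$, with $\theta$ adapted to $y_0$. Let $v$ be a smooth section of $\dom\a_W^*$ supported close to $y_0$. By \eqref{Splitting} for the adjoint, near $r=0$
\begin{equation*}
v=v_0+r^{S_0^*}\psi,\qquad v_0\in r^{1/2+\theta}L^2,\quad\psi\in C_c^\infty\big((W^\perp)^\theta\big).
\end{equation*}
So $[u,v]=0$ by \eqref{Vanishing} and \eqref{BC}. By \eqref{GreenEdge} and a partition of unity in $y$, $u$ solves $\a_W(D_y)u=f$.

Conversely, suppose that $u$ solves this equation, and let $\theta$ be adapted to $y_0$. By Lemma~\ref{WeakStrong}(ii), $u(y)=\a_W^{-1}g(y)$ for a fixed large value of the covariables and some $g\in L^2(U;\Ha)$. So $u\in r^{1/2-\theta}L^2$ near $y_0$ by \eqref{Splitting}. If $\psi\in C_c^\infty((W^\perp)^\theta)$, then $\Lambda^\star\psi$ is a smooth section of $\dom\a_W^*$, and \eqref{GreenEdge} gives $[u,r^{S_0^*}\psi]=0$.
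\end{proof}

It follows that
\begin{equation}\label{Green}
(au,v)=(u,a^\star v)\quad\text{for }u\in\Dom_W,\ v\in\Dom_{W^\star},
\end{equation}
if one of them has compact support. Indeed, by means of cut-offs we may assume that both are supported in one chart or in the regular part. In a chart, Lemma~\ref{Local} and Lemma~\ref{WeakStrong}(ii) allow us to use \eqref{ConeAdjoint} for almost every $y$ and to integrate by parts in $y$.

\begin{proof}[Proof of Theorem~\ref{Parameter}]
We work locally in $p$. Let $\sum\chi_\nu=1$ be a finite partition of unity by cut-offs, each supported in a chart as above or in a coordinate patch of the regular part.

In a chart, apply Lemma~\ref{LocalParametrix} to $\a_W$, with $\chi(y)=1$ on $\supp\chi_\nu$. Let $Q_\nu$ be the resulting operator, composed with restriction to the chart on the right and with $\chi_\nu$ on the left. In a coordinate patch do the same with the matrix symbol of $a$, which is a regular family by ellipticity.

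By Lemma~\ref{Local}, $Q_\nu$ maps into $\Dom_W$. Since $[a,\chi_\nu]$ is a smooth bundle map,
\begin{equation*}
aQ_\nu=\chi_\nu+K_\nu,\qquad\|\partial_p^\alpha Q_\nu\|+\|\partial_p^\alpha K_\nu\|=O(|\eta|^{-1}).
\end{equation*}
Each $Q_\nu$ is compact, because $\omega\a_W^{-1}$ is. So for large $|\eta|$ the operator $(\sum Q_\nu)(1+\sum K_\nu)^{-1}$ is a compact right inverse of $a_W$ which satisfies the estimates of Definition~\ref{Regular}. In the same way $a^\star_{W^\star}$ has a bounded right inverse. By \eqref{Green} both operators are injective and their inverses are adjoint to each other. Hence they are closed and $(a_W)^*=a^\star_{W^\star}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Product}]
Suppose that $u$ solves $a_W(D_y)u=f$. Then $\partial_yu\in L^2_\loc$ and $u(y)\in\Dom_W$ for almost every $y$. Let $\chi$ be a cut-off in a chart $U'\times C(\Z)$ of $\X$. The cone operators for this chart and for the chart $(U\times U')\times C(\Z)$ of $U\times\X$ are the same.

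By Lemma~\ref{Local} on $\X$, $\chi u(y)$ satisfies (i) of Lemma~\ref{WeakStrong} over $U'$. Integrating in $y$, and integrating $\partial_y$ by parts, we see that $\chi u$ satisfies (i) over $U\times U'$. By Lemma~\ref{Local} on $U\times\X$, it belongs to $\Dom_W$. Thus $u\in\Dom_W$.

Applied to the adjoint, this shows that the smooth sections of $\dom a_W^*$ lie in $\Dom_{W^\star}$ on $U\times\X$. The converse now follows from \eqref{Green} on $U\times\X$.
\end{proof}

This completes the induction. To remove the restriction $q\geq1$ we add a covariable.

\begin{lemma}\label{Double}
If $W$ is an elliptic boundary condition for $a$, with $q\geq0$, then $W\oplus W^\star$ is an elliptic boundary condition for
\begin{equation*}
\begin{bmatrix}0&a^\star\\a&0\end{bmatrix}+i\eta_0,\qquad(\eta,\eta_0)\in\R^{q+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Up to smooth bundle maps, the link families arise from those of $a$ by the same construction, so we can use induction on the depth. Before dividing by $c_0$, each principal symbol and, by \eqref{ConeAdjoint}, each normal operator has the form
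\begin{equation*}
\begin{bmatrix}0&N^*\\N&0\end{bmatrix}+i\eta_0.
\end{equation*}
The matrix is self-adjoint, so the sum is invertible if $\eta_0\neq0$. If $\eta_0=0$ and the other covariables do not all vanish, it is invertible because $N$ is.
\end{proof}

The domain of the new family is $\Dom_W\oplus\Dom_{W^\star}$. In particular Lemma~\ref{Product} holds also for $q=0$.

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that $W$ is elliptic. By Lemma~\ref{Double} and Theorem~\ref{Parameter},
\begin{equation*}
\begin{bmatrix}0&A^\star_{W^\star}\\A_W&0\end{bmatrix}
\end{equation*}
is self-adjoint, and its resolvent is compact and smooth in $p$. This gives (a) and (b). The projection onto the graph of $A_W$ is built from the entries of the resolvent at $\pm i$, and the index is stable in the gap topology \cite[Chapter IV, \S5]{Ka}. This gives (d).

Lemma~\ref{Local} and \eqref{Interior} give \eqref{Estimate}. With nested cut-offs they also give the first part of (c). If $u$ and $Au$ are smooth in $y$, then a localization of $u$ is a smooth section of $\dom\a_W$, and \eqref{Splitting} gives the second part.

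Now suppose that \eqref{Estimate} holds. Fix a singular point $y_0$ and a unit covector $\xi$. Sections~\ref{sec-Variable} and \ref{sec-Cone} apply to the link family, since it is elliptic by (1) of Definition~\ref{Condition}. Let $u$ belong to the core $\Core$ of $N_W(y_0,\xi)$, and extend it to $u(y,h)$ as in \eqref{Extension}. With $\varphi\in C_c^\infty(\R^b)$ of norm one, put
\begin{equation*}
u_h=e^{i y\cdot\xi/h}\,h^{-b/4}\varphi\big(h^{-1/2}(y-y_0)\big)\,\kappa_h^{-1}u(y,h).
\end{equation*}
By Lemma~\ref{Product} on the link, $u_h$ satisfies the boundary conditions in $r>0$. It satisfies \eqref{BC} at $r=0$ by the form of $\Lambda$. As $h\to0$ its support shrinks to the point $y_0$, and
\begin{equation*}
h\|\partial_yu_h\|\to\|u\|,\qquad h\|Au_h\|\to\|Nu\|,\qquad h\|u_h\|\to0.
\end{equation*}
So $\|u\|\leq C\|Nu\|$ on a core, hence on the whole domain. In the same way $N^\star_{W^\perp}=(N_W)^*$ is bounded from below. Therefore $N_W$ is invertible, and by dilation this extends to all $\xi\neq0$.
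\end{proof}

\section{Dirac operators}\label{sec-Dirac}

In a chart with $c_0=1$ write $\Gamma=i(c\cdot\xi+c'\cdot\eta)|_{r=0}$, so that $N=\partial_r+r^{-1}S_0+\Gamma$. We say that an elliptic wedge family is \emph{of Dirac type} if its link families are of Dirac type and, in each chart:
\begin{itemize}
\item $S_0$ is formally symmetric;
\item $\Gamma$ is symmetric and formally anticommutes with $S_0$;
\item $\Gamma^2$ is a positive constant on $\Z$ when $(\xi,\eta)\neq0$.
\end{itemize}
These relations hold when the normal operators come from Dirac operators of product metrics $dy^2+dr^2+r^2g_\Z$, as in \cite{AG,ALMP18}.

Define \emph{chiral} boundary conditions by the recursion of Definition~\ref{Condition}, with (3) replaced at every stage by the algebraic condition
\begin{equation}\label{Chiral}
\Gamma W=W^\perp\quad\text{for }(\xi,\eta)\neq0.
\end{equation}

\begin{theorem}\label{Dirac}
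For a family of Dirac type, every chiral boundary condition is elliptic, and all the operators $S_0$ are self-adjoint.
\end{theorem}

\begin{proof}
We use induction on the depth. The condition on the link is chiral, hence elliptic. In a chart of $\Z$ write $S_0=\tilde c_0\partial_{\tilde r}+\cdots$, and let $\widetilde W$ be the condition there. The link family at $r=0$ is $S_0+i\tau+\Gamma$. So at $\tilde r=0$ both
\begin{equation*}
\Gamma_1=i\tilde c_0^{-1}\quad\text{and}\quad\Gamma_2=\tilde c_0^{-1}\Gamma
\end{equation*}
are among the maps to which \eqref{Chiral} applies. Each of them interchanges $\widetilde W$ and $\widetilde W^\perp$.

The adjoint condition for $S_0$ is $(\tilde c_0^*)^{-1}\widetilde W^\perp=\Gamma_1\widetilde W^\perp=\widetilde W$. So $S_0$ is self-adjoint by Theorem~\ref{Parameter}. Also $\Gamma=i\Gamma_1^{-1}\Gamma_2$ preserves $\widetilde W$. So it preserves $\dom S_0$ and anticommutes with $S_0$ there.

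By \eqref{Chiral}, $\Gamma$ therefore maps the domain of $N_W$ to that of $N^\star_{W^\perp}$, and $N^\star\Gamma=-\Gamma N+2\Gamma^2$. With \eqref{ConeAdjoint} this gives
\begin{equation*}
\Re(Nu,\Gamma u)=\|\Gamma u\|^2.
\end{equation*}
So $N_W$ is bounded from below. The same holds for its adjoint, and $N_W$ is invertible.
\end{proof}

Suppose, for instance, that at each stage $\ker S_0$ has constant dimension. Let $W_0\subset\ker S_0$ be a subbundle, smooth up to the boundary of the stratum, which each $\Gamma$ maps onto its orthogonal complement in $\ker S_0$. Then
\begin{equation}\label{Spectral}
W=W_0\oplus\bigoplus_{-1/2<\mu<0}\ker(S_0-\mu)
\end{equation}
is chiral. When all the $S_0$ are invertible, this is the spectral condition used in \cite{AG}. For the de Rham operator, the spaces $W_0$ play the role of the ideal boundary conditions of \cite{ALMP18}. Theorem~\ref{Main} requires neither that the metric be rescaled nor that $W_0$ be flat.

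\section{Example}\label{sec-Example}

Let $\X$ be a compact three-dimensional manifold with corners, stratified by its faces, edges and vertices, so that its depth is three. Let $A$ be the symmetric Dirac operator of a graded Clifford module, with grading $\beta$, for a wedge metric for which $A$ is of Dirac type. The link at a point $y$ of an edge is an interval. Its length $\alpha(y)$, the dihedral angle, is any smooth positive function on the closed edge.

On a face $S_0=0$ and $\trb=E$. Let $W=\ker(\beta\cl(\nu)-1)$, where $\nu$ is the inner unit normal. Since $\beta\cl(\nu)$ is a symmetric involution that anticommutes with $\Gamma$, this condition is chiral.

On an edge, in a frame rotating with the angular variable $\vartheta$, we have $S_0=-J\partial_\vartheta$ with $J=\cl(e_1)\cl(e_2)$. The conditions on the two faces become
\begin{equation*}
\beta\cl(e_2)v(0)=v(0),\qquad\beta\cl(e_2)v(\alpha)=-v(\alpha).
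\end{equation*}
An eigenfunction has the form $e^{\mu\vartheta J}v(0)$. As $J^2=-1$ and $J$ anticommutes with $\beta\cl(e_2)$, the conditions reduce to $\cos\mu\alpha=0$. As for a plane sector \cite{LO}, the roots are
\begin{equation*}
\mu=\frac{(j+1/2)\pi}{\alpha(y)},\qquad j\in\mathbb Z.
\end{equation*}
Thus $\trb_y=0$ where $\alpha(y)\leq\pi$, and $\trb_y\neq0$ where $\alpha(y)>\pi$. If an edge is convex in one part and reentrant in another, the roots cross the critical lines and $\trb$ is not a vector bundle. The roots never vanish, however, so \eqref{Spectral} with $W_0=0$ is admissible and chiral.

At a vertex the link is a curvilinear polygon, and by Theorem~\ref{Dirac} the choices already made turn $S_0$ into a self-adjoint operator with discrete spectrum. There are no covariables, so every invariant subspace of $\trb$ gives an elliptic condition. By Theorem~\ref{Main} each resulting realization is Fredholm. On the faces and edges $W=W^\star$, so the realization is self-adjoint if this also holds at the vertices.

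Now let $A(p)$ be any smooth family of wedge operators with $A(0)=A$, not necessarily symmetric or of Dirac type, for which $S_0$ remains zero on the faces. Assume that $0$ is not a root at the vertices when $p=0$. Keep $W$ on the faces, and on the edges and at the vertices let $W$ be the part of $\trb$ with $\Re\mu<0$. Remark~\ref{Open}, applied one stratum at a time, shows that these conditions are elliptic for small $p$. The roots may now be complex and branch along the edges, and the index of $A(p)_W$ does not depend on $p$.

\end{document}
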